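\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The False Selection Probability Determines the Size of Confidence Sets
Based on Sparse Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small a uniformly valid confidence set can be if it contains a
sparse estimator with a given false selection probability. In regular
experiments the minimal diameter is found up to $o(n^{-1/2})$, together with the
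asymptotic minimax probability of exceeding a given diameter. For a normal mean
the minimal length is found exactly, for every sample size.

\medskip\noindent
\emph{MSC:} 62F25, 62C20, 62F12.

\noindent
\emph{Keywords:} sparse estimator, consistent model selection, confidence set,
minimax diameter, thresholding.
\end{abstract}

\section{Introduction}

An estimator $\hat\theta_n$ is sparse if each vanishing coordinate of the
parameter is estimated by an exact zero with probability tending to one.
Consistent model selection, thresholding, and suitably tuned penalized
likelihood methods all produce such estimators. P\"otscher (2009) showed that
they are costly for inference. Under a contiguity condition, any confidence set
$C_n$ that contains a sparse estimator and has asymptotic infimal coverage
probability $\delta$ satisfies
\begin{equation}
\liminf_{n\to\infty}\sup_\theta P_{n,\theta}\left(\sqrt n\diam(C_n)\ge r\right)\ge\delta
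\qquad\text{for every fixed }r. \label{old}
\end{equation}
This excludes the usual order $n^{-1/2}$, but does not say what size can be
achieved.

Sizes have since been computed for particular estimators in linear regression.
P\"otscher and Schneider (2010) find the shortest fixed-width intervals around
hard-thresholding, the LASSO, and the adaptive LASSO for orthogonal regressors.
Schneider (2016) allows the number of regressors to grow, and Farchione and
Kabaila (2010) allow the width to vary. For general designs, Ewald and Schneider
(2018) treat the LASSO and Amann and Schneider (2023) the adaptive LASSO. These
results use the form of the estimator, so they leave open whether another sparse
estimator, or another kind of set, could do much better. Related bounds for
arbitrary procedures concern estimation risk (Brown and Low (1996), Leeb and
P\"otscher (2008), Song and Cheng (2018)) or adaptation to a sparse parameter in
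high dimensions (Nickl and van de Geer (2013)).

We optimize over all estimators and all confidence sets. The answer is governed
by the false selection probability $\eps_n=P_{n,0}(\hat\theta_n\neq0)$. Let
$\Phi$ be the standard normal distribution function and $z_p=\Phi^{-1}(p)$. In a
regular experiment the smallest attainable bound on $\sqrt n\diam(C_n)$ is
\[
\rho_n+\sigma z_\delta+o(1),\qquad \rho_n\sim\sigma\sqrt{2\log(1/\eps_n)} .
\]
Here $\sigma^2$ is the largest eigenvalue of the inverse information matrix and
$\rho_n$ is the radius of a Kullback--Leibler ball. More precisely, when $r$ in
(\ref{old}) is replaced by $\rho_n+\sigma t$, the best possible right-hand side
is an explicit function $\psi_\delta(t)$, which falls from $\delta$ at
$t=-\infty$ to $0$ at $t=z_\delta$. The result covers every sequence $\eps_n$
that a consistent sparse estimator can have. Some regularity is indispensable:
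we show that under contiguity alone $r$ in (\ref{old}) cannot be allowed to
diverge at any prescribed rate, even if $\eps_n=0$.

The tools are classical. The lower bound combines the change of measure familiar
from Bahadur (1960) and Strassen (1962) with Pratt's (1961) use of the
Neyman--Pearson lemma for probabilities of false coverage. The upper bound rests
on a mixture likelihood ratio test, as in Robbins (1970). The critical
parameters lie in the zone of moderate deviations (see Ermakov (2026) for
likelihood theory there), but no moderate deviation theorem is needed.

Section 2 contains the main theorem. Section 2.1 examines its assumptions and
gives a version for arbitrary experiments. Section 3 treats the normal location
model, where we obtain finite-sample optima and also solve the problem in which
false selections are controlled uniformly in the parameter.

\section{On the minimal size of confidence sets based on sparse estimators}

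Consider experiments $\{P_{n,\theta}:\theta\in\Theta\}$ with densities
$p_{n,\theta}$, where $\Theta\subseteq\R^k$ contains a ball around zero. We seek
confidence sets for $A\theta$, where $A\neq0$ is a $q\times k$ matrix; the
leading case is $A=I_k$. An $\R^k$-valued estimator $\hat\theta_n$ is
\emph{sparse} if $P_{n,\theta}(\hat\theta_{n,i}=0)\to1$ whenever $\theta_i=0$. A
random set $C_n\subseteq\R^q$, with $\{x\in C_n\}$ measurable for each $x$, is
\emph{based on} $A\hat\theta_n$ if $P_{n,\theta}(A\hat\theta_n\in C_n)=1$ for all
$\theta$. [Where measurability fails, this condition and our lower bounds refer
to inner probability, and our upper bounds to outer probability.] We fix
$0<\delta<1$ and study pairs $(\hat\theta_n,C_n)$ satisfying
\begin{gather}
P_{n,0}(A\hat\theta_n\neq0)\le\eps_n, \label{fs}\\
\liminf_{n\to\infty}\inf_{\theta\in\Theta}P_{n,\theta}(A\theta\in C_n)\ge\delta. \label{cov}
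\end{gather}
Put $\lambda_n=\log(1/\eps_n)$ and $\eta_n=\sqrt{2\lambda_n}$. The main theorem
concerns the range
\begin{equation}
\lambda_n\to\infty,\qquad \lambda_n/n\to0, \label{range}
\end{equation}
which includes all consistent sparse estimators (Remark \ref{rem:range}).

\medskip\noindent\textbf{Assumption A.} There are a positive definite matrix $J$
and nonrandom real functions $K_n$ on a fixed ball around zero with the
following property. For every sequence $\theta_n\to0$ there are random vectors
$\Delta_n$ such that, under $P_{n,\theta_n}$, we have
$\Delta_n\Rightarrow N(0,J)$ and
\begin{align}
\log\frac{p_{n,\theta_n+h_n/\sqrt n}}{p_{n,\theta_n}}
&=h_n'\Delta_n-\tfrac12h_n'Jh_n+o_P(1)\quad\text{for all bounded }h_n, \tag{A1}\\
\log\frac{p_{n,\theta_n}}{p_{n,0}}
&=K_n(\theta_n)+\sqrt n\,\theta_n'\Delta_n+o_P(1+\sqrt n\|\theta_n\|). \tag{A2}
\end{align}

Condition (A1) is local asymptotic normality along sequences tending to zero. In
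(A2), $K_n(\theta)$ will usually be the Kullback--Leibler divergence of
$P_{n,\theta}$ from $P_{n,0}$. The next assumption is used only to show that the
lower bound is attained.

\medskip\noindent\textbf{Assumption B.} (B1) There is an estimator
$\tilde\theta_n$ such that
\[
\sup_{\theta\in\Theta}P_{n,\theta}(\sqrt n\|\tilde\theta_n-\theta\|>m_n)\to0
\quad\text{whenever }m_n\to\infty .
\]
(B2) For each $c>0$ there are events $F_{n,c}$ with
\[
\limsup_{n\to\infty}n^{-1}\log P_{n,0}(F_{n,c})<0,\qquad
\inf_{\|\theta\|\ge c}P_{n,\theta}(F_{n,c})\to1 .
\]
[An infimum of probabilities over the empty set is taken to be $1$.]

\begin{remark}\label{rem:reg}
In the regression model $Y=X\theta+u$ with $u\sim N(0,I_n)$ and nonrandom $X$
satisfying $X'X/n\to J>0$, Assumption A holds with $\Delta_n=n^{-1/2}X'u$ and
$K_n(\theta)=\theta'X'X\theta/2$. The least squares estimator yields Assumption
B. Models with i.i.d.\ observations are treated in Proposition \ref{prop:iid}.
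\end{remark}

Let $\sigma^2$ be the largest eigenvalue of $AJ^{-1}A'$, and for large $n$ set
\begin{equation}
\rho_n=\sup\left\{\sqrt n\|A\theta\|:K_n(\theta)\le\lambda_n,\
n\theta'J\theta\le4\eta_n^2\right\}. \label{rho}
\end{equation}
The second constraint only serves to keep $\theta$ near zero. Finally define
\begin{equation}
\psi_\delta(t)=\sup_{a\ge0}\,[\Phi(z_\delta-a)-\Phi(t-a)]
=\begin{cases}
\delta-\Phi(t), & t\le-|z_\delta|,\\
2\Phi\big((z_\delta-t)/2\big)-1, & |t|<z_\delta,\\
0, & t\ge z_\delta .
\end{cases} \label{psi}
\end{equation}
[For $t<z_\delta$ the supremum is attained at $a=\max(0,(t+z_\delta)/2)$.] This
function is continuous, is positive exactly for $t<z_\delta$, and tends to
$\delta$ as $t\to-\infty$.

\begin{theorem}\label{main}
Suppose Assumption A and (\ref{range}) hold. Then
$\rho_n\sim\sigma\sqrt{2\log(1/\eps_n)}$, and for every $t\in\R$ the following is
true.

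(a) If $\hat\theta_n$ satisfies (\ref{fs}), and $C_n$ is based on
$A\hat\theta_n$ and satisfies (\ref{cov}), then
\begin{equation}
\liminf_{n\to\infty}\sup_{\theta\in\Theta}
P_{n,\theta}\left(\sqrt n\diam(C_n)>\rho_n+\sigma t\right)\ge\psi_\delta(t). \label{new}
\end{equation}

(b) Suppose also Assumption B. Then there are a sparse and consistent estimator
with $P_{n,0}(\hat\theta_n\neq0)\le\eps_n$ and convex sets $C_n$ based on
$A\hat\theta_n$, both depending on $t$, such that (\ref{cov}) holds and the
supremum in (\ref{new}) converges to $\psi_\delta(t)$. If $t\ge z_\delta$ and $n$
is large, these sets satisfy $\sqrt n\diam(C_n)\le\rho_n+\sigma t$ for every
sample.
\end{theorem}

For the proof we index the experiment by $g=\sqrt nJ^{1/2}\theta$ and write
\[
Q_g=P_{n,\theta},\quad q_g=p_{n,\theta},\quad \Lambda_n(g)=\log(q_g/q_0),\quad
\bar K_n(g)=K_n(\theta).
\]
With $Z_n=J^{-1/2}\Delta_n\Rightarrow N(0,I_k)$, condition (A2) reads
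\[
\Lambda_n(g_n)=\bar K_n(g_n)+g_n'Z_n+o_P(1+\|g_n\|)\qquad\text{for }g_n=o(\sqrt n).
\]
Put $s_n(g)=(\bar K_n(g)-\lambda_n)/\eta_n$ and $B=AJ^{-1/2}$. Then $B$ has
operator norm $\sigma$, and $\rho_n$ is the supremum of $\|Bg\|$ over
$S_n=\{g:s_n(g)\le0,\ \|g\|\le2\eta_n\}$. Assumption A also applies along
subsequences, since these can be filled up with zeros. We repeatedly use the
inequality
\begin{equation}
Q_g\big(E\cap\{\log(q_g/q_h)\le x\}\big)\le e^xQ_h(E), \label{cm}
\end{equation}
valid for all parameters $g,h$, events $E$, and real $x$.

\begin{lemma}\label{lem}
Suppose Assumption A and (\ref{range}) hold. Let $g_n=o(\sqrt n)$, and write
$u_n=g_n/\|g_n\|$ if $g_n\neq0$.

(i) If $g_n$ is bounded, then $\bar K_n(g_n)=O(1)$. If $\|g_n\|\to\infty$, then
$\bar K_n(g_n)\sim\|g_n\|^2/2$.

(ii) If $\|g_n\|\sim\eta_n$, then $s_n(g_n+xu_n)=s_n(g_n)+x+o(1)$ for each
$x\in\R$.

(iii) $\rho_n\sim\sigma\eta_n$, and there are $g_n^*\in S_n$ with
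$\|g_n^*\|\sim\eta_n$ and $\|Bg_n^*\|=\rho_n+o(1)$.

(iv) If $\|Bg_n\|\ge\rho_n+\sigma t$, then $\liminf_ns_n(g_n)\ge t$.
\end{lemma}

\begin{proof}
We first show that, if $\|g_n\|\to\infty$ and $h_n$ is bounded,
\begin{equation}
\bar K_n(g_n+h_n)-\bar K_n(g_n)=g_n'h_n+o(\|g_n\|). \label{incr}
\end{equation}
Adding (A1) and (A2) gives
$\Lambda_n(g_n+h_n)=\bar K_n(g_n)+g_n'Z_n+o_P(\|g_n\|)$ under $Q_{g_n}$. By
(A1) and Le Cam's first and third lemmas (van der Vaart (1998), Chapter 6), this
expansion also holds under $Q_{g_n+h_n}$, and there $Z_n-h_n\Rightarrow N(0,I_k)$.
Hence
\[
[\Lambda_n(g_n+h_n)-\bar K_n(g_n)-g_n'h_n]/\|g_n\|\Rightarrow N(0,1)
\quad\text{under }Q_{g_n+h_n}.
\]
By (A2) at $g_n+h_n$, the same holds with the centering $\bar K_n(g_n+h_n)$. The
two centerings therefore differ by $o(\|g_n\|)$. This proves (\ref{incr}), and
(ii) follows.

For bounded $g_n$, (A1) with the increment leading from $g_n$ to $0$ gives
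$\Lambda_n(g_n)=O_P(1)$ under $Q_{g_n}$. So $\bar K_n(g_n)=O(1)$ by (A2). Now let
$\|g_n\|\to\infty$ and $\kappa>0$. There is an $M$ such that for all large $n$
\[
|\bar K_n((x+1)u_n)-\bar K_n(xu_n)-x|\le\kappa x\qquad\text{for }M\le x\le\|g_n\|,
\]
since otherwise a subsequence would violate (\ref{incr}). Sum over
$x=\|g_n\|-1,\|g_n\|-2,\ldots$, stopping in $[M,M+1)$, where the bounded case
applies. As $\kappa$ is arbitrary, (i) follows.

By (i), $\bar K_n(g)=\|g\|^2/2+o(\eta_n^2)$ uniformly for $\|g\|\le2\eta_n$. Thus
$S_n$ lies between two balls around zero with radii $(1+o(1))\eta_n$. This gives
$\rho_n\sim\sigma\eta_n$. Any $g_n^*\in S_n$ with $\|Bg_n^*\|\ge\rho_n-1/n$ then
satisfies (iii), because $\|Bg_n^*\|\le\sigma\|g_n^*\|$.

For (iv), suppose $s_n(g_n)\le t-2\kappa$ along a subsequence, with $\kappa>0$.
We have $\|g_n\|\ge\|Bg_n\|/\sigma\ge(1-o(1))\eta_n$ and
$\bar K_n(g_n)\le\lambda_n+O(\eta_n)$. By (i), $\|g_n\|\sim\eta_n$, and so
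$\|Bu_n\|\to\sigma$. By (ii), $g_n-(t-\kappa)u_n$ eventually lies in $S_n$. Its
image under $B$ has norm at least $\rho_n+\sigma\kappa-o(1)$, contradicting the
definition of $\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on $\rho_n$ is Lemma \ref{lem}(iii).

(a) Fix $t_1>t$ and $a\ge0$. Put
\[
u_n=g_n^*/\|g_n^*\|,\qquad g_n=g_n^*+t_1u_n,\qquad \bar g_n=g_n-au_n,
\]
and let $\theta_n$ correspond to $g_n$. Since $\|Bu_n\|\to\sigma$, we have
$\sqrt n\|A\theta_n\|=\rho_n+\sigma t_1+o(1)$. A set containing both $0$ and
$A\theta_n$ has diameter at least $\|A\theta_n\|$. Hence for large $n$
\begin{equation}
Q_{\bar g_n}\left(\sqrt n\diam(C_n)>\rho_n+\sigma t\right)
\ge Q_{\bar g_n}(A\theta_n\in C_n)-Q_{\bar g_n}(A\hat\theta_n\neq0). \label{two}
\end{equation}

The first term on the right is at least $\Phi(z_\delta-a)-o(1)$. For $a=0$ this
is (\ref{cov}). For $a>0$, (A1) shows that $\log(q_{\bar g_n}/q_{g_n})$ has limit
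law $N(-a^2/2,a^2)$ under $Q_{g_n}$ and $N(a^2/2,a^2)$ under $Q_{\bar g_n}$. Let
$G_n$ be the event that it does not exceed $c=az_\delta-a^2/2$. Then
$Q_{g_n}(G_n)\to\delta$ and $Q_{\bar g_n}(G_n)\to\Phi(z_\delta-a)$. Moreover,
$E=G_n$ minimizes $Q_{\bar g_n}(E)-e^cQ_{g_n}(E)$. Comparing with
$E=\{A\theta_n\in C_n\}$ and using (\ref{cov}) proves the claim.

For the second term, (\ref{fs}) and (\ref{cm}) give
\[
Q_{\bar g_n}(A\hat\theta_n\neq0)\le
Q_{\bar g_n}\left(\Lambda_n(\bar g_n)>\lambda_n-\sqrt{\eta_n}\right)+e^{-\sqrt{\eta_n}}.
\]
By (A2), $(\Lambda_n(\bar g_n)-\lambda_n)/\eta_n-s_n(\bar g_n)\Rightarrow N(0,1)$
under $Q_{\bar g_n}$. By Lemma \ref{lem}(ii), $s_n(\bar g_n)\le t_1-a+o(1)$. So
the second term is at most $\Phi(t_1-a)+o(1)$. Insert both bounds in
(\ref{two}), let $t_1\downarrow t$, and maximize over $a$ to obtain (\ref{new}).

(b) \emph{Step 1: from a test to a confidence set.} Put $r_n=\rho_n+\sigma t$
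and $m_n=\sqrt{r_n}$. This step uses only $r_n\to\infty$ and (B1). We consider
large $n$, and take $\hat\theta_n=0$, $C_n=\{0\}$ for the remaining $n$. Given
events $R_n$ and $L_n$ with $P_{n,0}(R_n)\le\eps_n$, define
\begin{align*}
\hat\theta_{n,i}&=\tilde\theta_{n,i}\,\mathbf 1(R_n)\,
\mathbf 1(\sqrt n|\tilde\theta_{n,i}|>m_n),\\
D_n&=\{Ax:\sqrt n\max\nolimits_i|x_i-\tilde\theta_{n,i}|\le m_n\},\\
C_n&=\begin{cases}
D_n & \text{on }R_n,\\
\conv(\{0\}\cup D_n) & \text{on }L_n\setminus R_n,\\
\conv(\{0\}\cup\{y\in D_n:\sqrt n\|y\|\le r_n\}) & \text{otherwise.}
\end{cases}
\end{align*}
Then $\hat\theta_n$ is sparse by (B1), $P_{n,0}(\hat\theta_n\neq0)\le\eps_n$, and
$A\hat\theta_n\in C_n$ always. Taking convex hulls preserves diameters, and
$\sqrt n\diam(D_n)=O(m_n)=o(r_n)$. Hence for large $n$
\begin{equation}
\{\sqrt n\diam(C_n)>r_n\}\subseteq L_n\setminus R_n. \label{long}
\end{equation}
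Since $\inf_\theta P_{n,\theta}(A\theta\in D_n)\to1$, we also have
\begin{equation}
\inf_\theta P_{n,\theta}(A\theta\in C_n)\ge
\inf_{\sqrt n\|A\theta\|>r_n}P_{n,\theta}(R_n\cup L_n)-o(1). \label{cover}
\end{equation}

\emph{Step 2: choice of $R_n$.} As $\lambda_n=o(n)$, (B2) and a diagonal
argument provide $c_n\downarrow0$ and events $F_n$ with
\[
P_{n,0}(F_n)\le\eps_n/2,\qquad \inf_{\|\theta\|\ge c_n}P_{n,\theta}(F_n)\to1 .
\]
Let $w_j$, $j\in\mathbb Z^k$, be proportional to $(1+\|j\|)^{-k-1}$ with sum
$1/2$. Summing over those $j$ that correspond to points of $\Theta$, put
\[
M_n=\sum_jw_jq_j/q_0,\qquad T_n=(\log M_n-\lambda_n)/\eta_n,\qquad
R_n=\{T_n>0\}\cup F_n,
\]
with $x/0=\infty$ for $x>0$ and $0/0=0$. Markov's inequality gives
$P_{n,0}(R_n)\le\eps_n$. For fixed $\theta\neq0$ we have $P_{n,\theta}(R_n)\to1$.
Since $m_n=o(\sqrt n)$, the estimator is consistent.

We claim that, for each $x_0\le0$ and with $g$ corresponding to $\theta$,
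\begin{equation}
\pi_n(x_0):=\sup_{\|\theta\|<c_n}\ \sup_{x_0\le x\le0}
|Q_g(T_n\le x)-\Phi(x-s_n(g))|\to0 . \label{clt}
\end{equation}
It suffices to consider a sequence $g_n=o(\sqrt n)$. Under $Q_{g_n}$ the variable
$\sum_jw_jq_j/q_{g_n}$ has mean at most $1/2$, so
$\log M_n\le\Lambda_n(g_n)+O_P(1)$. Keeping in $M_n$ only a lattice point
nearest to $g_n$ and using (A1) gives
\[
\log M_n\ge\Lambda_n(g_n)-(k+1)\log(1+\|g_n\|)-O_P(1).
\]
Together with (A2) these bounds yield
\[
T_n=s_n(g_n)+g_n'Z_n/\eta_n+o_P(1+\|g_n\|/\eta_n).
\]
Pass to a subsequence with $\|g_n\|/\eta_n\to\ell\in[0,\infty]$. If $\ell=1$, then
$T_n-s_n(g_n)\Rightarrow N(0,1)$, and the distribution functions converge
uniformly. If $\ell\neq1$, Lemma \ref{lem}(i) shows that
$s_n(g_n)/(1+\|g_n\|/\eta_n)$ tends to $-\infty$ for $\ell<1$ and to $+\infty$
for $\ell>1$. Then $T_n$ and $s_n(g_n)$ have the same infinite limit in
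probability. In either case the difference in (\ref{clt}) tends to zero.

\emph{Step 3: choice of $L_n$.} For $\|\theta\|\ge c_n$ the probability of $R_n$
tends to one uniformly. In (\ref{long}) and (\ref{cover}) we may therefore
restrict attention to $\|\theta\|<c_n$. Among these parameters, Lemma
\ref{lem}(iv) gives, uniformly,
\begin{equation}
s_n(g)\ge t-o(1)\qquad\text{whenever }\sqrt n\|A\theta\|>r_n. \label{out}
\end{equation}
If $t\ge z_\delta$, take $L_n=\emptyset$. By (\ref{cover})--(\ref{out}) the
coverage is at least $\Phi(t)-o(1)\ge\delta-o(1)$, and (\ref{long}) finishes the
proof.

If $t<z_\delta$, put
\[
b=\min\left(t,\frac{t-z_\delta}2\right)<0,\qquad
\gamma=\frac{\psi_\delta(t)}{1-2\Phi(b)},\qquad f=\gamma\mathbf 1_{(2b,0]} .
\]
For $|t|<z_\delta$ we have $2b=t-z_\delta$ and $\gamma=1$. Otherwise $b=t$, and
$\gamma\le1$ because $\Phi(t)\le1-\delta$. Write $E_s$ for expectation under
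$U\sim N(s,1)$. In both cases
\begin{equation}
\sup_sE_sf(U)=\psi_\delta(t),\qquad
E_sf(U)+\Phi(s)\ge\delta\quad\text{for }s\ge t. \label{lim}
\end{equation}
Indeed, the supremum is attained at $s=b$. The second expression equals
$\delta$ at $s=t$, and it is continuous and nondecreasing in $s$, being the
expectation of the bounded nondecreasing function $f+\mathbf 1_{(0,\infty)}$.

To avoid randomization, choose integers $N_n\to\infty$ with $N_n\pi_n(2b)\to0$.
Cut $(2b,0]$ into $N_n$ half-open intervals of equal length. Let $H_n$ consist of
the right-hand fraction $\gamma$ of each of them, and set $L_n=\{T_n\in H_n\}$.
The normal density has Lipschitz constant less than one, so
\[
\sup_{\|\theta\|<c_n}|Q_g(L_n)-E_{s_n(g)}f(U)|\le2N_n\pi_n(2b)+4b^2/N_n\to0 .
\]
The events $L_n$ and $\{T_n>0\}$ are disjoint. Hence (\ref{cover})--(\ref{lim})
give (\ref{cov}). By (\ref{long}) and (\ref{lim}), the supremum in (\ref{new}) is
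at most $\psi_\delta(t)+o(1)$. Part (a) supplies the reverse inequality.
\end{proof}

\begin{corollary}\label{cor}
Let the assumptions of Theorem \ref{main}(a) hold, and let $r_n$ be real numbers.

(i) If $r_n-\rho_n\to-\infty$, then (\ref{old}) holds with $r_n$ in place of $r$.
This applies to $r_n=c\sigma\sqrt{2\log(1/\eps_n)}$ for every $c<1$.

(ii) If $\sup_\theta P_{n,\theta}(\sqrt n\diam(C_n)>r_n)\to0$, then
$\liminf_n(r_n-\rho_n)\ge\sigma z_\delta$. Under Assumption B the value
$r_n=\rho_n+\sigma z_\delta$ is attained by a suitable pair $(\hat\theta_n,C_n)$.
\end{corollary}

\begin{proof}
Let $t\to-\infty$ in (\ref{new}) to get (i). For (ii), use $\psi_\delta(t)>0$ for
$t<z_\delta$, and Theorem \ref{main}(b) with $t=z_\delta$.
\end{proof}

The radius $\rho_n$ is often explicit. In Remark \ref{rem:reg} it equals
$\sigma_n\eta_n$ for large $n$, where $\sigma_n^2$ is the largest eigenvalue of
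$A(X'X/n)^{-1}A'$. If $K_n(\theta)=n\theta'J\theta/2+O(n\|\theta\|^3)$ uniformly
in $n$ and $\theta$, then $\rho_n=\sigma\eta_n+O(\lambda_n/\sqrt n)$. In every
case, a false selection probability $n^{-c+o(1)}$ with $c>0$ leads to the minimal
diameter $(1+o(1))\sigma\sqrt{2c(\log n)/n}$.

\begin{remark}\label{rem:range}
(The range of $\eps_n$) Under Assumption A, let $\hat\theta_n$ be sparse and
consistent. Then $\eps_n=P_{n,0}(A\hat\theta_n\neq0)$ satisfies (\ref{range}).
Sparsity gives $\eps_n\to0$. Consistency and a diagonal argument give
$\theta_n\to0$ with $P_{n,\theta_n}(A\hat\theta_n\neq0)\to1$. By (A2) and Lemma
\ref{lem}(i), whose proof does not use (\ref{range}), we have
$\log(p_{n,\theta_n}/p_{n,0})=o_P(n)$ under $P_{n,\theta_n}$. So (\ref{cm}) yields
$\eps_n\ge e^{-\kappa n}/2$ eventually, for each $\kappa>0$.
\end{remark}

\begin{remark}
(Directions) P\"otscher (2009) also bounds the extent
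$\sup\{x\ge0:\hat\theta_n+xe\in C_n\}$ in the direction of a unit vector $e$, for
$A=I_k$. The proof of Theorem \ref{main}(a) uses only parameters on one ray.
Hence (\ref{new}) holds for this extent in place of the diameter, if the supremum
in (\ref{rho}) is restricted to $\theta=xe$, $x\ge0$, and $\sigma$ is replaced by
$(e'Je)^{-1/2}$.
\end{remark}

\begin{remark}
(Partial sparsity and nuisance parameters) Let $\theta=(\alpha',\beta')'$ and
assume only $P_{n,0}(\hat\beta_n\neq0)\le\eps_n$. Suppose $A=(A_1,A_2)$ has
larger rank than $A_1$, and let $\Pi$ project orthogonally onto the complement of
the range of $A_1$. On $\{\hat\beta_n=0,\ A\theta\in C_n\}$ we have
$\diam(C_n)\ge\|\Pi A\theta\|$ almost surely. The same proof then gives
(\ref{new}), with $\rho_n$ and $\sigma$ computed from $\Pi A$. In a
semiparametric model the lower bound applies to each parametric submodel that
satisfies Assumption A.
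\end{remark}

\subsection{Confidence sets in regular and in arbitrary experiments}

For i.i.d.\ data, (A2) follows from one moment condition added to the usual
smoothness.

\begin{proposition}\label{prop:iid}
Let the observations be i.i.d.\ with density $p_\theta$. Suppose
$\theta\mapsto\sqrt{p_\theta}$ is continuously differentiable near zero as a map
into $L^2$, with derivative $\dot\ell_\theta\sqrt{p_\theta}/2$, and that
$J=E_0\dot\ell_0\dot\ell_0'$ is positive definite. Then (A1) holds, and (B1)
implies (B2). If also
\begin{equation}
E_\theta\log^2(p_\theta/p_0)\le\theta'J\theta+o(\|\theta\|^2)\qquad(\theta\to0), \label{mom}
\end{equation}
then Assumption A holds with $K_n(\theta)=nE_\theta\log(p_\theta/p_0)$.
\end{proposition}

\begin{proof}
For such models the local asymptotic normality expansion and the central limit
theorem for the score hold uniformly on a compact neighborhood of zero (Bickel,
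Klaassen, Ritov, and Wellner (1993), Proposition 2.1.2). This gives (A1) with
$\Delta_n=n^{-1/2}\sum_i\dot\ell_{\theta_n}(y_i)\Rightarrow N(0,J)$. Since
$E_\theta\dot\ell_\theta=0$, Chebyshev's inequality yields (A2) once we show
\begin{equation}
E_\theta\big(\log(p_\theta/p_0)-\theta'\dot\ell_\theta\big)^2=o(\|\theta\|^2). \label{l2}
\end{equation}
Let $\theta\to0$ along a sequence with $\theta/\|\theta\|\to e$. Put
$f=e'\dot\ell_0\sqrt{p_0}$ and
$f_\theta=\|\theta\|^{-1}\sqrt{p_\theta}\log(p_\theta/p_0)$, with $f_\theta=0$
where $p_\theta=0$. Along a subsequence,
$2(\sqrt{p_\theta}-\sqrt{p_0})/\|\theta\|\to f$ a.e., so $f_\theta\to f$ a.e.\ on
$\{p_0>0\}$. On $\{p_0=0\}$ both functions vanish a.e., because (\ref{mom}) is
finite. By (\ref{mom}), $\limsup\|f_\theta\|_2\le\|f\|_2$. Fatou's lemma applied
to $2f_\theta^2+2f^2-(f_\theta-f)^2$ now gives $f_\theta\to f$ in $L^2$. By
continuity of the derivative, also
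$\|\theta\|^{-1}\theta'\dot\ell_\theta\sqrt{p_\theta}\to f$ in $L^2$. This proves
(\ref{l2}).

Given (B1) and $c>0$, choose $m$ with
$\sup_\theta P_{m,\theta}(\|\tilde\theta_m-\theta\|\ge c/2)\le1/4$. Compute
$\tilde\theta_m$ on $\lfloor n/m\rfloor$ disjoint blocks, and let $F_{n,c}$ be the
event that at least half of the values have norm at least $c/2$. Hoeffding's
inequality gives (B2).
\end{proof}

Condition (\ref{mom}) holds in natural exponential families with zero an interior
parameter. By dominated convergence it also holds in location families with
Lipschitz log-density, such as the logistic, Laplace, and Student families.

Without Assumption A the problem still reduces to one of testing. For
$0\le\eps_n\le1$ define the maximin power
\[
\beta_n(r)=\sup_{R:\,P_{n,0}(R)\le\eps_n}\ \inf_{\sqrt n\|A\theta\|>r}P_{n,\theta}(R).
\]

\begin{theorem}\label{general}
(a) In any experiment, if $\hat\theta_n$ satisfies (\ref{fs}) and $C_n$ is based
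on $A\hat\theta_n$, then for all $n$ and $r\ge0$
\[
\sup_\theta P_{n,\theta}\left(\sqrt n\diam(C_n)>r\right)\ge
\inf_\theta P_{n,\theta}(A\theta\in C_n)-\beta_n(r).
\]

(b) If (B1) holds and $r_n\to\infty$, there are a sparse estimator satisfying
(\ref{fs}) and convex sets based on $A\hat\theta_n$ that have
$\sqrt n\diam(C_n)\le r_n$ for large $n$ and infimal coverage probability
$\beta_n(r_n)+o(1)$.
\end{theorem}

\begin{proof}
If $\sqrt n\|A\theta\|>r$, the probability on the left in (a) is at least
$P_{n,\theta}(A\theta\in C_n)-P_{n,\theta}(A\hat\theta_n\neq0)$. The infimum of
the last probability over these $\theta$ is at most $\beta_n(r)$. For (b), apply
Step 1 of the proof of Theorem \ref{main}(b) with $L_n=\emptyset$ and with $R_n$
attaining $\beta_n(r_n)$ to within $1/n$. The coverage is at least
$\beta_n(r_n)-o(1)$ by (\ref{cover}), and at most $\beta_n(r_n)$ by (a).
\end{proof}

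If $\eps_n\to0$ and every sequence $P_{n,h/\sqrt n}$ is contiguous to $P_{n,0}$,
then $\beta_n(r)\to0$ for fixed $r$. Thus Theorem \ref{general} contains
(\ref{old}). The next result shows that contiguity, and even (A1), implies no
rate at all. In particular, (A2) cannot be dropped from Theorem \ref{main}.

\begin{proposition}
Let $0<b_n\to\infty$. There is an i.i.d.\ model with $\Theta=\R$ that satisfies
(A1) and Assumption B, and in it a consistent estimator with
$P_{n,0}(\hat\theta_n\neq0)=0$, such that the interval of length $b_n/\sqrt n$
centered at $\hat\theta_n$ has infimal coverage probability tending to one.
\end{proposition}

\begin{proof}
Decreasing $b_n$ if necessary, assume $x_n=b_n/(4\sqrt n)\to0$. The function
$\omega_0(x)=\sup\{b_n^{-1/2}:x_n\le x\}$, with $\omega_0(0)=0$, is bounded,
nondecreasing, and continuous at zero. Hence $\omega(x)=\int_1^2\omega_0(xu)\,du$
is continuous and nondecreasing, with $\omega(0)=0$ and
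$\omega(x_n)\ge b_n^{-1/2}$. The function
$\zeta(\theta)=\int_0^{|\theta|}\omega(x)\,dx$ is continuously differentiable, and
$\zeta(2x_n)\ge\frac14\sqrt{b_n/n}$.

Let one observation consist of $y\sim N(\theta,1)$ and an independent Bernoulli
variable $v$ with success probability $\tanh^2\zeta(\theta)$. The square roots
$\tanh\zeta$ and $1/\cosh\zeta$ of the Bernoulli probabilities are continuously
differentiable. So Proposition \ref{prop:iid} gives (A1) and, with
$\tilde\theta_n=\bar y$, Assumption B.

Set $\hat\theta_n=\bar y\,\mathbf 1(\sum_iv_i>0)$, which vanishes almost surely if
$\theta=0$. The event $|\hat\theta_n-\theta|>2x_n$ requires either
$|\bar y-\theta|>2x_n$, or both $|\theta|>2x_n$ and $\sum_iv_i=0$. For every
$\theta$ its probability is therefore at most
\[
2\Phi(-b_n/2)+\exp\left(-n\tanh^2\zeta(2x_n)\right),
\]
which tends to zero.
\end{proof}

\section{An Example: Optimal confidence sets in the normal location model}

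Let $y_1,\ldots,y_n$ be i.i.d.\ $N(\theta,1)$ with $\theta\in\R$, and put
$X=\sqrt n\bar y$. For $0<\eps\le1-\delta$ set $\xi=z_{1-\eps/2}$ and
$w=z_{\delta+\eps/2}$, so that $-\xi<w\le\xi$. With
$S=\operatorname{sign}(X)(|X|-\xi)_+$, the soft-thresholding estimator
$S/\sqrt n$ has false selection probability $\eps$. P\"otscher and Schneider
(2010) show that $n^{-1/2}[S-a^*,S+a^*]$ has infimal coverage probability
$\delta$ when $a^*$ solves
\[
\Phi(a^*-\xi)-\Phi(-a^*-\xi)=\delta .
\]
They also show that this interval is shorter than its counterparts for
hard-thresholding and the adaptive LASSO. Part (b) below shows that no estimator
whatsoever does better, and part (a) gives the optimum when the width may vary.

\begin{theorem}\label{finite}
Let $n\ge1$ and $P_{n,0}(\hat\theta_n\neq0)\le\eps$. Let $C_n$ be based on
$\hat\theta_n$, with $P_{n,\theta}(\theta\in C_n)\ge\delta$ for all $\theta$.

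(a) If $\sqrt n\diam(C_n)\le r$ almost surely, then
\[
r\ge z_{1-\eps/2}+z_{\delta+\eps/2}.
\]
Equality is attained by $\hat\theta_n=S/\sqrt n$ and
\begin{equation}
C_n=n^{-1/2}\,[\min(S,X-w),\ \max(S,X+w)]. \label{int}
\end{equation}

(b) If $C_n=[\hat\theta_n-a_n,\hat\theta_n+b_n]$ with constants $a_n,b_n\ge0$,
then $\sqrt n(a_n+b_n)\ge2a^*$.
\end{theorem}

\begin{proof}
We use the scale $g=\sqrt n\theta$. By the Neyman--Pearson lemma, every event $E$
satisfies
\begin{equation}
Q_g(E)\ge\Phi\left(\Phi^{-1}(Q_h(E))-|g-h|\right). \label{np}
\end{equation}
Suppose $\sqrt n\diam(C_n)<L$ almost surely. Suppose also that $\mu_+,\mu_->0$
satisfy $\mu_++\mu_-\ge L$, and that $\sqrt nC_n\subseteq(-\mu_-,\mu_+)$ almost
surely on $\{\hat\theta_n=0\}$. Put $H(x)=\Phi(x)-\Phi(x-L)$; this function
increases up to its maximum at $L/2$. We claim that $H(v)\ge\delta$ has a smallest
solution $v\le L/2$, and that
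\begin{equation}
\eps\ge\Phi(v-\mu_+)+\Phi(v-\mu_-). \label{chain}
\end{equation}

The events $E_j^\pm=\{\pm(\mu_\pm+jL)\in\sqrt nC_n\}$, $j\ge0$, are pairwise
disjoint and contained in $\{\hat\theta_n\neq0\}$, up to null sets. Put
\[
G_j=\bigcup_{i\ge j}E_i^+,\qquad v_j=\Phi^{-1}(Q_{\mu_++jL}(G_j)).
\]
Then $z_\delta\le v_j<\infty$, since $Q_0(G_j)<1$ and all $Q_g$ are equivalent.
Coverage and (\ref{np}) give $\Phi(v_j)\ge\delta+\Phi(v_{j+1}-L)$. Taking infima
yields $H(\inf_jv_j)\ge\delta$. Hence $v$ exists and $v\le v_0$. By (\ref{np}),
$Q_0(G_0)\ge\Phi(v-\mu_+)$. Adding the corresponding bound for the events $E_j^-$
proves (\ref{chain}).

(a) Suppose $r<L<\xi+w$, and take $\mu_+=\mu_-=L$. Then (\ref{chain}) gives
$v\le L-\xi<L/2$. This leads to the contradiction
\[
\delta\le H(L-\xi)<\Phi(w)-\Phi(-\xi)=\delta .
\]
After scaling by $\sqrt n$, the interval (\ref{int}) has length $\xi+w$ if
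$|X|>\xi$, and length $(w+X)_++(w-X)_+\le\xi+w$ otherwise. If $g\ge0$ and
$-w\le X-g\le\xi$, then $S\le g\le X+w$, so $g$ is covered. This event has
probability $\Phi(\xi)-\Phi(-w)=\delta$. The case $g<0$ is symmetric.

(b) Take any $\mu_->\sqrt na_n$ and $\mu_+>\sqrt nb_n$, and let $L=\mu_++\mu_-$.
The right-hand side of (\ref{chain}) is the standard normal mass outside
$[v-\mu_-,\mu_+-v]$, an interval of length $L-2v\ge0$. It is therefore at least
$2\Phi(v-L/2)$. Thus $v\le L/2-\xi$, and
\[
\delta\le H(L/2-\xi)=\Phi(L/2-\xi)-\Phi(-L/2-\xi).
\]
Hence $L\ge2a^*$. Now let $L$ decrease to $\sqrt n(a_n+b_n)$.
\end{proof}

The interval (\ref{int}) is a close relative of the modified Pratt interval that
Benjamini, Hochberg, and Stark (1998) designed for determining signs. Equally
spaced parameters were used for fixed-width intervals by Zeytinoglu and Mintz
(1984). For $\delta=0.95$ and $\eps=0.001$ the optimal lengths in (a) and (b) are
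about $4.94/\sqrt n$ and $9.87/\sqrt n$, against $3.92/\sqrt n$ for the usual
interval.

Condition (\ref{fs}) prescribes a rate only at the origin. In several dimensions
one may instead ask for the uniform guarantee
\begin{equation}
P_{n,\theta}(\hat\theta_{n,i}\neq0)\le\eps_n\qquad
\text{for all }i\text{ and all }\theta\text{ with }\theta_i=0. \label{unif}
\end{equation}
We solve this problem for i.i.d.\ $N(\theta,\Sigma)$ observations, with
$\theta\in\R^k$ and known positive definite $\Sigma$; we do not treat it in
general experiments. The trace of $\Sigma$ now takes the place of its largest
eigenvalue. Put $\sigma_i^2=\Sigma_{ii}$ and $\tau^2=\sum_i\sigma_i^2$. With
$W\sim N(0,\Sigma)$ define
\[
c_\delta=\sup\Big\{\tau^{-1}\sum_i\sigma_ih_i:\
\Pr(d_iW_i+h_i\le0\text{ for all }i)\ge1-\delta\Big\},
\]
the supremum extending over $h\in\R^k$ and $d\in\{-1,1\}^k$. It is finite, because
the constraint forces $h_i\le\sigma_iz_\delta$.

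\begin{theorem}
Let $A=I_k$, $0<\eps_n\to0$, and $\eta_n=\sqrt{2\log(1/\eps_n)}$.

(a) Suppose $\hat\theta_n$ satisfies (\ref{unif}), and $C_n$ is based on
$\hat\theta_n$ and satisfies (\ref{cov}). If
$\sup_\theta P_{n,\theta}(\sqrt n\diam(C_n)>r_n)\to0$, then
$\liminf_n(r_n-\tau\eta_n)\ge c_\delta$.

(b) The estimator
$\hat\theta_{n,i}=\bar y_i\mathbf 1(\sqrt n|\bar y_i|>\sigma_i\eta_n)$ satisfies
(\ref{unif}). There are convex sets based on it that satisfy (\ref{cov}) and have
$\sqrt n\diam(C_n)\le\tau\eta_n+c_\delta$ for large $n$.
\end{theorem}

\begin{proof}
Here we write $g=\sqrt n\theta$, $\hat g=\sqrt n\hat\theta_n$, and
$X=\sqrt n\bar y=g+W$.

(a) Take $(d,h)$ for which the probability $p$ in the definition of $c_\delta$
exceeds $1-\delta$. Such pairs give the same supremum, since decreasing $h$
strictly increases $p$. Put $g_{n,i}=d_i(\sigma_i\eta_n+h_i)$, so that
\[
\|g_n\|=\tau\eta_n+\tau^{-1}\sum_i\sigma_ih_i+o(1).
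\]
Let $e_i$ be the $i$-th unit vector. The point
$g_n^{(i)}=g_n-g_{n,i}\Sigma e_i/\sigma_i^2$ has $i$-th coordinate zero, and under
$Q_{g_n}$
\[
\log\frac{q_{g_n}}{q_{g_n^{(i)}}}
=\frac{g_{n,i}^2}{2\sigma_i^2}+\frac{g_{n,i}W_i}{\sigma_i^2}
=\lambda_n+\frac{\eta_n}{\sigma_i}(d_iW_i+h_i)+O_P(1).
\]
By (\ref{unif}) and (\ref{cm}) with $x=\lambda_n-\sqrt{\eta_n}$, we get
$Q_{g_n}(\hat g_i\neq0,\ d_iW_i+h_i\le0)\to0$ for each $i$. Hence
$Q_{g_n}(\hat g=0)\ge p-o(1)$, and
\[
\liminf_{n\to\infty}Q_{g_n}\left(\sqrt n\diam(C_n)\ge\|g_n\|\right)\ge\delta+p-1>0 .
\]
So $r_n\ge\|g_n\|$ eventually, which proves (a).

(b) Condition (\ref{unif}) follows from $2\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. Put
$r_n=\tau\eta_n+c_\delta$ and
\[
\sqrt nC_n=\conv\left(\{\hat g\}\cup
\{x:\|x-X\|\le\sqrt{\eta_n},\ \|x-\hat g\|\le r_n\}\right).
\]
For large $n$ this set has diameter at most $r_n$. If $\|W\|\le\sqrt{\eta_n}$ and
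$\hat g\neq0$, then for large $n$
\[
\|\hat g-g\|\le\eta_n(\tau^2-\min\nolimits_i\sigma_i^2)^{1/2}+\sqrt{\eta_n}\le r_n .
\]
Outside an event of vanishing probability, coverage can thus fail only if
$\hat g=0$ and $\|g\|>r_n$.

Suppose then that, along a subsequence, $\|g_n\|>r_n$ and
$Q_{g_n}(\hat g=0)\ge1-\delta+\kappa$ with $\kappa>0$. We may assume that the
signs $d_i$ of $g_{n,i}$ are constant, counting zero as positive. Write
$|g_{n,i}|=\sigma_i\eta_n+h_{n,i}$. Since $\hat g=0$ implies
$d_iW_i+h_{n,i}\le0$ for all $i$, the $h_{n,i}$ are bounded above. From
$\|g_n\|>r_n$ we get
\[
\sum_ih_{n,i}(2\sigma_i+h_{n,i}/\eta_n)>2\tau c_\delta+c_\delta^2/\eta_n .
\]
Each factor in parentheses is at least $\sigma_i$, so the $h_{n,i}$ are also
bounded below. A limit point $h$ satisfies
\[
\tau^{-1}\sum_i\sigma_ih_i\ge c_\delta,\qquad
\Pr(d_iW_i+h_i\le0\text{ for all }i)\ge1-\delta+\kappa .
\]
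Increasing $h$ slightly contradicts the definition of $c_\delta$. This proves
(\ref{cov}).
\end{proof}

For $\Sigma=I_k$, concavity of $\log\Phi$ shows that the optimal $h_i$ are equal.
The minimal value of $\sqrt n\diam(C_n)$ under (\ref{unif}) is then
\[
\sqrt k\left(\sqrt{2\log(1/\eps_n)}-\Phi^{-1}\big((1-\delta)^{1/k}\big)\right)+o(1).
\]
In the range (\ref{range}), Corollary \ref{cor} gives
$\sqrt{2\log(1/\eps_n)}+z_\delta+o(1)$ for sparse estimators subject only to
(\ref{fs}). To first order, uniform control of false selections therefore costs a
further factor $\sqrt k$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amann, N. and U. Schneider (2023). Uniform asymptotics and confidence regions
based on the adaptive Lasso with partially consistent tuning. \emph{Econometric
Theory} 39. arXiv:1810.02665.

Bahadur, R. R. (1960). On the asymptotic efficiency of tests and estimates.
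\emph{Sankhy\=a} 22, 229--252.

Benjamini, Y., Y. Hochberg, and P. B. Stark (1998). Confidence intervals with
more power to determine the sign: two ends constrain the means. \emph{J. Amer.
Statist. Assoc.} 93, 309--317.

Bickel, P. J., C. A. J. Klaassen, Y. Ritov, and J. A. Wellner (1993).
\emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins
University Press.

Brown, L. D. and M. G. Low (1996). A constrained risk inequality with
applications to nonparametric functional estimation. \emph{Ann. Statist.} 24,
2524--2535.

Ermakov, M. (2026). Parametric statistical inference in the zone of moderate
deviation probabilities. arXiv:2604.24736.

Ewald, K. and U. Schneider (2018). Uniformly valid confidence sets based on the
Lasso. \emph{Electron. J. Statist.} 12, 1358--1387.

Farchione, D. and P. Kabaila (2010). Variable-width confidence intervals in
Gaussian regression and penalized maximum likelihood estimators. arXiv:1008.4203.

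Leeb, H. and B. M. P\"otscher (2008). Sparse estimators and the oracle property,
or the return of Hodges' estimator. \emph{J. Econometrics} 142, 201--211.

Nickl, R. and S. van de Geer (2013). Confidence sets in sparse regression.
\emph{Ann. Statist.} 41, 2852--2876.

P\"otscher, B. M. (2009). Confidence sets based on sparse estimators are
necessarily large. \emph{Sankhy\=a} 71-A, 1--18. arXiv:0711.1036.

P\"otscher, B. M. and U. Schneider (2010). Confidence sets based on penalized
maximum likelihood estimators in Gaussian regression. \emph{Electron. J.
Statist.} 4, 334--360.

Pratt, J. W. (1961). Length of confidence intervals. \emph{J. Amer. Statist.
Assoc.} 56, 549--567.

Robbins, H. (1970). Statistical methods related to the law of the iterated
logarithm. \emph{Ann. Math. Statist.} 41, 1397--1409.

Schneider, U. (2016). Confidence sets based on thresholding estimators in
high-dimensional Gaussian regression models. \emph{Econometric Reviews} 35.
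arXiv:1308.3201.

Song, Q. and G. Cheng (2018). Optimal false discovery control of minimax
estimator. arXiv:1812.10013.

Strassen, V. (1962). Asymptotische Absch\"atzungen in Shannons
Informationstheorie. \emph{Trans. Third Prague Conf. Information Theory},
689--723.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University
Press.

Zeytinoglu, M. and M. Mintz (1984). Optimal fixed size confidence procedures for
a restricted parameter space. \emph{Ann. Statist.} 12, 945--957.

}

\end{document}
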